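\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\reg}{\textsc{Regrouping}}

\begin{document}

\title{Split scheduling with uniform setup times is NP-hard\\ on a fixed number of machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider identical parallel machines that may work on the same job simultaneously, provided that each of them first spends a setup time $s$ on it. The goal is to minimise total completion time. Schalekamp, Sitters, van der Ster, Stougie, Verdugo and van Zuylen solved this problem for two machines and asked whether it stays easy for every fixed number of machines. We show that it does not, unless P${}={}$NP: the problem is NP-hard on $11$ machines, and on $m$ machines for each fixed $m\ge 13$. This holds although the jobs have no weights and the order in which each machine processes its job parts is known in advance. The reduction forces every optimal schedule to be close to a tiling by rectangles, and makes the small deviations from that tiling carry out a computation. We complement it with a fully polynomial-time approximation scheme for every fixed number of machines.
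\end{abstract}

\section{Introduction}\label{sec:intro}
In scheduling with \emph{job splitting}, a job may be cut into parts, and different machines may process these parts at the same time. A machine needs a \emph{setup time} before each part, and can do nothing else in the meantime. We study the most basic min-sum problem of this kind. There are $m$ identical machines, $n$ jobs with processing times $p_1,\dots,p_n$, and one setup time $s$, common to all jobs and machines. The completion time $C_j$ of job $j$ is the time at which its last part ends, and we want to minimise $\sum_j C_j$. For fixed $m$ the problem is denoted $Pm\,|\,s,split\,|\sum C_j$. Spreading a job over more machines finishes it sooner, but the additional setups delay the jobs behind it.

The problem was introduced by Schalekamp et al.~\cite{SSSSVZ} as a model for disaster relief operations. They gave an $O(n\log n)$ algorithm for two machines, a PTAS for fixed $m$, and a $2.781$-approximation for arbitrary $m$. They also proved that the version with job weights is NP-hard. Correa, Verdugo and Verschae~\cite{CVV} improved the ratio to $2$ and obtained constant ratios for weighted and unrelated-machine versions. For the makespan objective, which is NP-hard already on two machines, see \cite{XZ,CYZ} and the approximation scheme of Jansen et al.~\cite{JKMR}.

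The main question left by \cite{SSSSVZ} is the complexity of the unweighted problem, and in particular whether it is polynomial for every fixed $m$. There are good reasons to expect that it is. Without splitting, the shortest processing time first (SPT) rule is optimal for all $m$. With splitting, some optimal schedule still follows the SPT order on every machine. All that remains is to select, job by job, one of constantly many sets of machines. Moreover, there are no weights with which to reward equal machine loads, as the usual reductions from \textsc{Partition} do.

The following example shows where the difficulty nevertheless comes from. Take five machines and unit jobs, and ignore the setups. A pair of machines completes two jobs per time unit and a triple completes three. Both groups become free at every integer time, and then the machines can be divided afresh into a pair and a triple. Now make one job slightly longer, so that the triple is late by $\epsilon$. We can keep the groups as they are. We can also let one late machine join the pair, as in Figure~\ref{fig:example}, after which the triple is \emph{ahead} of the pair by $2\epsilon/3$. Each regrouping thus applies a linear map to the small delays of the groups. With more groups these maps do not commute, and a schedule selects a product of matrices.

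\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=4.8cm,y=0.42cm]
\draw (0,3) rectangle (0.5,5); \draw (0.5,3) rectangle (1,5);
\draw[fill=black!15] (0,0) rectangle (0.333,3);
\draw[fill=black!15] (0.333,0) rectangle (0.667,3);
\draw[fill=black!15] (0.667,0) rectangle (1.15,3);
\draw[fill=black!15] (1,5)--(1,3)--(1.15,3)--(1.15,2)--(1.383,2)--(1.383,5)--cycle;
\draw[fill=black!15] (1.383,2) rectangle (1.717,5);
\draw[fill=black!15] (1.717,2) rectangle (2.05,5);
\draw (1.15,0) rectangle (1.65,2); \draw (1.65,0) rectangle (2.15,2);
\foreach \i in {1,...,5} \node[left] at (0,5.5-\i) {\scriptsize \i};
\foreach \t in {0,1,2} \node[below] at (\t,0) {\scriptsize \t};
\end{tikzpicture}
\caption{Regrouping five machines. Rows are machines and time runs to the right. White jobs use two machines and grey jobs use three.}\label{fig:example}
\end{figure}

Our main result is that five groups suffice to encode \textsc{Subset Sum}, and consequently that $Pm\,|\,s,split\,|\sum C_j$ is NP-hard for $m=11$ and for every $m\ge13$. Optimising over matrix products or over sequences of averaging steps is known to be hard in other settings, see Wu and He~\cite{WH} and H\"aggstr\"om and Hirscher~\cite{HH}. In those reductions the dimension grows with the instance. In ours both the dimension and the matrices are fixed, and the whole instance has to be written into the processing times.

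Section~\ref{sec:prelim} collects basic facts about optimal schedules. In Section~\ref{sec:regroup} we isolate the phenomenon of Figure~\ref{fig:example} as a problem called \reg, and reduce it to the scheduling problem. In Section~\ref{sec:programs} we show that an instance of \reg\ can prescribe any sequence of regroupings, while leaving designated choices free. Section~\ref{sec:hard} uses these choices to prove NP-hardness. In Section~\ref{sec:fptas} we strengthen the PTAS of \cite{SSSSVZ} to an FPTAS. We end with an overview, which also lists the small values of $m$, among them $m=3$, whose complexity is not settled here.

\section{Preliminaries}\label{sec:prelim}
All input numbers are rational and encoded in binary. We write $[m]=\{1,\dots,m\}$ and $W(B)=\sum_{i\in B}W_i$ for a vector $W$ and a set $B$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $m$.

A \emph{pattern} consists of a numbering of the jobs and a nonempty set $M_j\subseteq[m]$ for each job $j$. We call $d_j=|M_j|$ the \emph{width} of $j$. A pattern defines completion times as follows. Start with loads $L_i=0$, and for $j=1,\dots,n$ put
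\begin{equation}\label{eq:forward}
C_j=s+\frac1{d_j}\bigl(p_j+L(M_j)\bigr),\qquad\text{and then } L_i:=C_j\text{ for all } i\in M_j .
\end{equation}
Let $\ell_{ij}$ be the amount by which $L_i$ changes in step $j$. The pattern is \emph{feasible} if $\ell_{ij}\ge s$ for all $j$ and all $i\in M_j$. It then describes a schedule without idle time in which all parts of a job end together. The \emph{cost} of a pattern, feasible or not, is $\sum_jC_j$. The only scheduling result we import is the following.

\begin{lemma}[{\cite[Lemmas 1--3]{SSSSVZ}}]\label{lem:spt}
Some optimal schedule is described by a feasible pattern in which $p_1\le\dots\le p_n$.
\end{lemma}

The cost can also be computed backwards. Start with $W=0\in\mathbb R^m$, and for $j=n,\dots,1$ put
\begin{equation}\label{eq:backward}
\lambda_j=\frac1{d_j}\bigl(1+W(M_j)\bigr),\qquad\text{and then } W_i:=\lambda_j\text{ for all } i\in M_j .
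\end{equation}
We call $\lambda_j$ the \emph{price} of job $j$. The prices depend only on the sets $M_j$, and $0<\lambda_j\le n$.

\begin{lemma}\label{lem:prices}
The cost of a pattern equals $\sum_j\lambda_j(p_j+d_js)$.
\end{lemma}
\begin{proof}
Let $L$ be the load vector before step $j$ of \eqref{eq:forward}, and let $W$ be the vector after step $j$ of \eqref{eq:backward}. Substituting \eqref{eq:forward} shows, by downward induction on $j$, that $\sum_{h\ge j}C_h=\langle W,L\rangle+\sum_{h\ge j}\lambda_h(p_h+d_hs)$. Take $j=1$.
\end{proof}

The next identity is in the spirit of the quadratic bound of Eastman, Even and Isaacs~\cite{EEI}.

\begin{lemma}\label{lem:square}
If $s=0$ and all $p_j=1$, then every pattern, with final load vector $L$, satisfies
\[
2\sum_jC_j=\|L\|_2^2+\sum_j\Bigl(\frac1{d_j}+v_j\Bigr),\qquad\text{where } v_j=\frac1{d_j}\sum_{\{i,i'\}\subseteq M_j}(\ell_{ij}-\ell_{i'j})^2 .
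\]
\end{lemma}
\begin{proof}
We have $\sum_{i\in M_j}\ell_{ij}=1$. So step $j$ increases $\|L\|_2^2$ by $\sum_i\ell_{ij}(2C_j-\ell_{ij})=2C_j-\sum_i\ell_{ij}^2$, and $\sum_i\ell_{ij}^2=1/d_j+v_j$.
\end{proof}

We will divide the machines into $k$ groups of sizes $d$ and $d+1$. The next lemma is the source of our restriction on $m$.

\begin{lemma}\label{lem:param}
Let $m=11$ or $m\ge13$. There are integers $d\ge2$ and $k\ge5$ such that, with $D=d(d+1)$,
\begin{equation}\label{eq:param}
kd<m<k(d+1),\qquad k\in\Bigl\{\Bigl\lfloor \frac md\Bigr\rfloor,\Bigl\lceil\frac m{d+1}\Bigr\rceil\Bigr\},\qquad m(m-1)>\frac d{d-1}D^2 .
\end{equation}
These conditions imply $m>D+3$.
\end{lemma}
\begin{proof}
For odd $m$ take $d=2$ and $k=(m-1)/2$, and note that $m(m-1)\ge110>72$. For even $m$ let $d+1$ be the least positive integer not dividing $m$, and let $k=\lceil m/(d+1)\rceil$. Then $m<k(d+1)\le m+d$. It therefore suffices to check $m>d^2$, $m>4(d+1)$ and the last inequality of \eqref{eq:param}. The value $d=5$ does not occur. For $d=2,3,4,6$ we have $m\ge14,18,24,60$ respectively, and the three inequalities hold. For $d\ge7$ they follow from $m\ge d(d-1)(d-2)/2\ge 3D/2$.

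Finally, $D\ge6(d-1)$ gives $\frac d{d-1}D^2\ge D^2+6D\ge(D+3)(D+2)$, so $m>D+3$.
\end{proof}

In Sections~\ref{sec:regroup}--\ref{sec:hard} we fix such $m$, $d$ and $k$. Width $d$ is called \emph{narrow} and width $d+1$ \emph{wide}. Put $k_0=k(d+1)-m$ and $k_1=m-kd$. Both are positive, $k_0+k_1=k$, and $k_0d+k_1(d+1)=m$.

\section{From regrouping to scheduling}\label{sec:regroup}
An instance of \reg\ consists of $T$ \emph{rounds}. Each round has $k$ \emph{items}, of which $k_0$ are narrow and $k_1$ are wide. Item $g$ has a width $d_g$ and a rational \emph{size} $u_g$, which may be negative. There is a \emph{state} $W\in\mathbb R^m$, initially $W^0=(0,1,\dots,1)$. In each round we partition $[m]$ into blocks $B_g$ with $|B_g|=d_g$, one for each item. We pay $\sum_gu_gW(B_g)/d_g$, and every entry of $W$ is replaced by the average over its block. The goal is to minimise the total payment. Let $\Phi_t(W)$ be the least payment for rounds $t,\dots,T$, starting from state $W$.

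\begin{lemma}\label{lem:intervals}
\textup{(a)} Replacing some entries of $W$ by their average does not decrease $\Phi_t(W)$.
\textup{(b)} If $W$ is nondecreasing, then $\Phi_t(W)$ is attained by listing the items of round $t$ in some order and giving them consecutive intervals of $[m]$. The new state is then nondecreasing as well.
\end{lemma}
\begin{proof}
The function $\Phi_t$ is invariant under permutations of the coordinates. It is concave, being a minimum of linear functions. The vector in (a) is a convex combination of permutations of $W$, which proves (a).

For (b), fix optimal partitions for rounds $t,\dots,T$. As a function of $W$, the payment has the form $\sum_gy_gW(B_g)$, where the $B_g$ are the blocks of round $t$. Applying one permutation of $[m]$ to all these partitions moves the blocks $B_g$ but leaves the coefficients $y_g$ unchanged. It is therefore optimal to make the blocks consecutive intervals, in order of nonincreasing $y_g$.
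\end{proof}

\begin{lemma}\label{lem:reduction}
\reg\ reduces in polynomial time to $Pm\,|\,s,split\,|\sum C_j$.
\end{lemma}
\begin{proof}
Scale the item sizes so that they have absolute value at most $1/(3D)$. For each $\sigma\in[0,T)$ that is a multiple of $1/d$ or of $1/(d+1)$ we create a \emph{batch} of \emph{main jobs}. It has $k$ jobs if $\sigma$ is an integer, $k_0$ jobs if $\sigma$ is another multiple of $1/d$, and $k_1$ jobs otherwise. There are $mT$ main jobs in total. A job $j$ of batch $\sigma$ has processing time
\[
p_j=1+s\,\bigl(b(\sigma)+u_j\bigr),\qquad\text{where } b(\sigma)=\sigma+c\Bigl\lfloor\sigma+1-\frac1d\Bigr\rfloor,\quad c=\frac{2D+1}{2(d-1)} .
\]
In batch $T-t+\frac{d-1}d$ the numbers $u_j$ are the sizes of the narrow items of round $t$. In batch $T-t+\frac d{d+1}$ they are the sizes of its wide items. All other $u_j$ are zero. Since $b$ grows by at least $1/D$ from one batch to the next, later batches consist of strictly longer jobs.

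We add a \emph{closing job} of length $(m-1)^2/(2D)>3$. The main jobs and the closing job are the \emph{short jobs}. Finally there are $N$ \emph{long jobs} of length $P$, and the setup time is
\[
s=\frac{m\mu}N,\qquad \mu=\frac1{2D}\pm\eta .
\]
The sign is $+$ if $k=\lfloor m/d\rfloor$ and $-$ otherwise. We choose $\eta$ and $N$ in Step 3, in such a way that the main jobs have lengths in $(0,2)$. We then put $P=2m^2n(\Pi+1)$, where $\Pi=nms+\sum_{j\text{ short}}p_j$. In this proof ``const'' denotes a number that does not depend on the pattern.

\medskip\noindent\emph{Step 1: the long jobs.}
Take an optimal pattern as in Lemma~\ref{lem:spt}. By Lemma~\ref{lem:prices} its cost is $P\sum_{j\text{ long}}\lambda_j$ plus a number in $[0,n\Pi]$. The long jobs come last, so $\sum_{j\text{ long}}\lambda_j$ is the cost of their sets $M_j$, viewed as a pattern for $N$ unit jobs without setups. By Lemma~\ref{lem:square} this is at least $N^2/(2m)+\sum_{j\text{ long}}1/(2d_j)$, with equality if all long jobs have width $m$. A single long job of smaller width would add more than $P/(2m^2)>n\Pi$, and the pattern would be worse than splitting all $n$ jobs over all machines. So every long job has width $m$.

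Conversely, any feasible pattern for the short jobs stays feasible when we append the long jobs with width $m$. Their completion times then sum to $\text{const}+\frac{Ns}m\sum_{j\text{ short}}d_j$. From now on we therefore consider patterns for the short jobs only, with the closing job last, and minimise
\[
Z=\sum_j(C_j+\mu d_j)
\]
over the feasible ones.

\medskip\noindent\emph{Step 2: the ideal instance.}
Let $C_j^0$ be the \emph{ideal} completion times, which \eqref{eq:forward} gives when we replace $s$ by $0$ and the length of every main job by $1$. Put $Z^0=\sum_j(C^0_j+d_j/(2D))$. Write the ideal load of machine $i$ after the main jobs as $T+x_i$, so that $\sum_ix_i=0$. Let $E$ be the machine set of the closing job, and let $h=|E|$ and $r=m-1-h$. Lemma~\ref{lem:square} yields $2Z^0=\text{const}+\Gamma$, where
\[
\Gamma=\sum_{j\text{ main}}\delta_j+\|x\|_2^2+\frac2h\,x(E)+\frac{r^2}{hD},\qquad
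\delta_j=v_j+\frac{(d_j-d)(d_j-d-1)}{d_jD}\ge0 .
\]
Call the pattern a \emph{tiling} if all $\delta_j=0$, $x=0$ and $r=0$. Then $\Gamma=0$. We claim that all other patterns have $\Gamma\ge\Gamma_0$, for a rational $\Gamma_0>0$ depending only on $m$. Expanding $\|x+\mathbf 1_E/h-\mathbf 1/m\|_2^2\ge0$ gives
\begin{equation}\label{eq:cs}
\|x\|_2^2+\frac2h\,x(E)\ge\frac1m-\frac1h .
\end{equation}

Suppose first that some $\delta_j$ is positive, and take the first such $j$. Each earlier job has parts of equal ideal length, $1/d$ or $1/(d+1)$, so the ideal loads before step $j$ are multiples of $1/D$. If $d_j\in\{d,d+1\}$, then these loads are not all equal on $M_j$, and $v_j\ge(d_j-1)/(d_jD^2)$. Otherwise the second term of $\delta_j$ is at least $1/D^2$. In both cases $\delta_j\ge(d-1)/(dD^2)$. Also $\frac{r^2}{hD}\ge\frac r{h(m-1)}=\frac1h-\frac1{m-1}$. By \eqref{eq:cs} and \eqref{eq:param},
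\[
\Gamma\ge\frac{d-1}{dD^2}-\frac1{m(m-1)}>0 .
\]
Next, if $r\ge2$, then \eqref{eq:cs} gives $\Gamma\ge\frac1h\bigl(\frac{r^2}D-\frac{r+1}m\bigr)>0$. In the remaining case all $\delta_j$ vanish and $h\ge m-2>D$. The $x_i$ are then multiples of $1/D$ with sum zero, so
\[
\Gamma\ge\|x\|_1\Bigl(\frac1D-\frac1h\Bigr)+\frac{r^2}{hD}.
\]
This is bounded away from zero unless $x=0$ and $r=0$. The claim follows.

\medskip\noindent\emph{Step 3: regular tilings.}
In the ideal schedule of a tiling, main job $j$ occupies its machines during an interval $[\sigma_j,\sigma_j+1/d_j)$, and the main jobs keep all machines busy on $[0,T)$. Let $k(\sigma)$ be the number of jobs running at time $\sigma$. Then $\lceil m/(d+1)\rceil\le k(\sigma)\le\lfloor m/d\rfloor$. Since $d_j+D/d_j=2d+1$,
\[
\sum_{j\text{ main}}d_j=(2d+1)mT-D\int_0^Tk(\sigma)\,d\sigma .
\]
Call the tiling \emph{regular} if $k(\sigma)=k$ throughout. Regular tilings exist, as we may keep $k_0$ narrow and $k_1$ wide groups together all the time. By \eqref{eq:param} and our choice of sign, they are exactly the tilings that minimise the integer $\pm\sum_jd_j$. Put
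\[
\eta=\frac{\min\{\Gamma_0,1/D\}}{4m(mT+1)} .
\]
Then $Z^0\pm\eta\sum_jd_j$ takes one value on all regular tilings, and is larger by at least $\eta$ on all other patterns.

By \eqref{eq:forward} and induction, $|C_j-C_j^0|=O(jTs)$ in every pattern. So we can choose $N=O(T^4)$ such that $s$, the numbers $|p_j-1|$ of the main jobs, and $\sum_j|C_j-C_j^0|$ are always less than $\eta/4$. Every regular tiling is then feasible, because its parts have length at least $1/(d+1)-\eta/2>s$. Moreover, every pattern that minimises $Z$ is a regular tiling.

In a regular tiling exactly $k_0$ narrow and $k_1$ wide jobs run at any time in $[0,T)$. Hence $k_0$ narrow jobs start at each multiple of $1/d$, and $k_1$ wide jobs at each multiple of $1/(d+1)$. These times coincide only at integers. So the set of machines processing narrow jobs does not change between consecutive integers.

\medskip\noindent\emph{Step 4: the exact cost of a regular tiling.}
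Name the machines so that $E=\{2,\dots,m\}$. Start with $W=W^0$ and go through the main jobs in order of decreasing $\sigma_j$. For job $j$ let $\omega_j\in[0,1]$ be the average of $W$ over $M_j$, and set $W_i:=\omega_j$ for $i\in M_j$. Induction in \eqref{eq:backward} shows that
\[
\lambda_j=T-\sigma_j+\frac{\omega_j}{m-1} .
\]
As $1/(m-1)<1/D$, a job with an earlier ideal start has a strictly larger price. Permuting the main jobs among their places gives another regular tiling with the same prices. By Lemma~\ref{lem:prices}, an optimal tiling is therefore \emph{ordered}: the jobs of batch $\sigma$ have $\sigma_j=\sigma$. For ordered regular tilings,
\[
Z=\text{const}+\frac1{m-1}\sum_{j\text{ main}}\omega_j\bigl(1+s\,b(\sigma_j)+s\,d_j\bigr)+\frac s{m-1}\sum_{j\text{ main}}u_j\omega_j .
\]
We show that the first sum is constant too. Consider the jobs that start in $[\tau,\tau+1)$ for an integer $\tau$, and let $U$ be the set of machines of the narrow ones. The averaging steps of these jobs change neither $W(U)$ nor $W([m]\setminus U)$. Their contribution to the first sum is thus
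\[
W(U)\bigl(1+s\,(\bar b_0+d)\bigr)+W([m]\setminus U)\bigl(1+s\,(\bar b_1+d+1)\bigr),
\]
where $\bar b_0$ and $\bar b_1$ are the averages of $b$ over the multiples of $1/d$ and of $1/(d+1)$ in $[\tau,\tau+1)$. We have
\[
\bar b_0-\bar b_1=\frac{d-1}{2d}-\frac d{2(d+1)}+c\Bigl(\frac{d-1}d-\frac{d-1}{d+1}\Bigr)=-\frac1{2D}+\frac{2D+1}{2D}=1 .
\]
So the two factors are equal. Since $W([m])=m-1$ at all times, the contribution is constant.

It remains to minimise $\sum_ju_j\omega_j$. The last two batches of $[T-t,T-t+1)$ carry the items of round $t$, and their machine sets partition $[m]$. Processing them is exactly a play of round $t$ of \reg. The other batches only cause further averaging. By Lemma~\ref{lem:intervals}(a), $\sum_ju_j\omega_j\ge\Phi_1(W^0)$. Equality is attained by taking an optimal solution of \reg\ and keeping each block of round $t$ together throughout $[T-t,T-t+1)$. Hence
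\[
\opt=\text{const}+\frac s{m-1}\,\Phi_1(W^0).
\]
The constant can be computed by evaluating any one ordered regular tiling.
\end{proof}

\section{Prescribing the regroupings}\label{sec:programs}
A \emph{layout} is an ordering of the $k_0$ narrow and $k_1$ wide widths. It cuts $[m]$ into $k$ consecutive blocks. To \emph{move} to a layout is to replace the entries of the state by their averages over these blocks. If the averages are $\omega_1\le\dots\le\omega_k$, then the numbers $w_i=\omega_{i+1}-\omega_i$ are the \emph{gaps} of the new state.

Since $k\ge5$, one of the two widths occurs at least three times. Call it $e$, and call the other one $f$. Fix three layouts
\[
\pi_0=(e,e,f,e,\dots),\qquad\pi_1=(e,f,e,e,\dots),\qquad\pi_2=(f,e,e,e,\dots)
\]
that agree from the fourth place on. A \emph{program} is a sequence of instructions acting on the state, starting from $W^0$. There are two kinds of instructions.
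\begin{itemize}
\item A move to a specified layout. It is free of charge.
\item A \emph{choice} with rational parameters $\alpha_1,\alpha_2$, which must be directly preceded and directly followed by a move to $\pi_0$. We select an \emph{option} $o\in\{0,1,2\}$ and move to $\pi_o$. The \emph{charge} is $0$ for option 0, $\alpha_2w_2$ for option 1, and $\alpha_1w_1+\alpha_2w_2$ for option 2. Here $w_1,w_2$ are the gaps just before the choice.
\end{itemize}
A \emph{run} selects an option at every choice, and its charge is the sum of the charges of these options. Options 0 and 2 will represent a bit. Option 1 cannot always be excluded at this point, and we make it expensive in Section~\ref{sec:hard}.

\begin{lemma}\label{lem:compile}
Given a program, one can compute in polynomial time a number $K$ and an instance of \reg\ whose optimum is at least $K$ plus the least charge of a run, and at most $K$ plus the least charge of a run that never uses option 1.
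\end{lemma}
\begin{proof}
We create one round for each of the $T$ instructions. We define the rounds from last to first, together with vectors $R_t\in\mathbb R^m$, starting from $R_{T+1}=0$. Let $B_1,\dots,B_k$ be the blocks of the specified layout if instruction $t$ is a move, and those of $\pi_0$ if it is a choice. Item $g$ of round $t$ has width $d_g=|B_g|$ and size
\[
u_g=u_g'-\Theta_td_gh_g .
\]
The vector $R_t$ has the value $(u_g+R_{t+1}(B_g))/d_g$ on $B_g$.

For a move we take $h_g=(g-1)^2$ and $u'_g=-R_{t+1}(B_g)$, so that $R_t$ equals $-\Theta_t(g-1)^2$ on $B_g$. For a choice we take $h_g=\max\{0,g-3\}$ and $u'_g=0$ for $g\ge3$. With $\Theta=\Theta_{t+1}$, the first two items of a choice have sizes
\begin{equation}\label{eq:sizes}
\begin{aligned}
u_1&=\alpha_1-\tfrac ef\Theta, &\quad u_2&=\alpha_2-\tfrac1e u_1-\tfrac{3(e-1)}e\Theta &\quad&\text{if } f=e+1,\\
u_1&=\tfrac ef\alpha_1-\Theta, & u_2&=\tfrac ef\alpha_2-3\Theta &&\text{if } f=e-1 .
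\end{aligned}
\end{equation}
Let $S_t$ be the sum of the $|u'_g|$ of round $t$ and the absolute sizes in all later rounds. We let $\Theta_t$ be the least integer that exceeds $2D^TS_t$ and exceeds $10(|\alpha_1|+|\alpha_2|)$ for every choice in the program. Since $e,f\ge2$, the second condition ensures $u_2<u_1<0$ in \eqref{eq:sizes}. The numbers grow by $O(T)$ bits per round, so the construction takes polynomial time.

A run corresponds to the solution that gives the items consecutive intervals in the order $1,2,\dots,k$, except that the order starts with $1,3,2$ for option 1 and with $3,1,2$ for option 2. We first show that some optimal solution is of this form.

Suppose that rounds $1,\dots,t-1$ of an optimal solution have this form. The state $W$ is then nondecreasing, and its entries are multiples of $D^{-T}$ in $[0,1]$. By Lemma~\ref{lem:intervals}(b) we may assume that round $t$ uses consecutive intervals. Let $U_g$ be the union of the intervals of items $g,\dots,k$. Up to an error of at most $S_t$, the payment in rounds $t,\dots,T$ is
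\[
-\Theta_t\sum_{g\ge2}(h_g-h_{g-1})\,W(U_g).
\]
Consider the modified order in which the items with $h_g=0$ come first, in their old relative order, followed by the other items by increasing index. It maximises $W(U_g)$ for all $g$ with $h_g>0$ at once. The old order must do so too, since otherwise it would lose at least $\Theta_tD^{-T}>2S_t$. So each of these sets $U_g$ contains $|U_g|$ largest entries of $W$. It follows that each item receives the same multiset of entries in both orders, and both orders give the same payment and the same new state. We may thus use the modified order. In a choice we may also put item 1 before item 2, because they have equal width and $u_1>u_2$. Now round $t$ has the required form.

Next we compute the payment of a run. Let $W^t$ be the state after round $t$. If the order in round $t$ is $1,\dots,k$, then the definition of $R_t$ gives
\[
(\text{payment in round }t)+\langle R_{t+1},W^t\rangle=\langle R_t,W^{t-1}\rangle .
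\]
For a choice, let $c_o$ be the value of the left-hand side under option $o$. By telescoping, the run pays $K=\langle R_1,W^0\rangle$ plus the sum of $c_o-c_0$ over its choices.

The differences $c_o-c_0$ involve only the first three blocks, and they do not change when we add a constant to all entries of $W^{t-1}$ or of $R_{t+1}$. So we may take these vectors to have the values $(-w_1,0,w_2)$ and $(\Theta,0,-3\Theta)$ on the first three blocks of $\pi_0$. The values of $W^t$ on the first three blocks of $\pi_o$ are
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & o=1 & o=2\\ \hline
f=e+1 & (-w_1,\ w_2/f,\ w_2) & (-ew_1/f,\ w_2/e,\ w_2)\\
f=e-1 & (-w_1,\ 0,\ fw_2/e) & (-w_1,\ -w_1/e,\ fw_2/e).
\end{array}
\end{equation}
For $f=e+1$ this gives
\[
c_1-c_0=\bigl(u_2+\tfrac{3e}f\Theta\bigr)w_2,\qquad
c_2-c_0=\bigl(u_1+\tfrac ef\Theta\bigr)w_1+\bigl(u_2+\tfrac1eu_1+\tfrac{3(e-1)}e\Theta\bigr)w_2,
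\]
and for $f=e-1$ it gives
\[
c_1-c_0=\tfrac fe(u_2+3\Theta)w_2,\qquad c_2-c_0=\tfrac fe(u_1+\Theta)w_1+\tfrac fe(u_2+3\Theta)w_2 .
\]
By \eqref{eq:sizes}, $c_2-c_0=\alpha_1w_1+\alpha_2w_2$ in both cases. The difference $c_1-c_0$ equals $(\alpha_2-u_1/e+3\Theta/(ef))w_2\ge\alpha_2w_2$ in the first case and $\alpha_2w_2$ in the second. Hence every run pays at least $K$ plus its charge, with equality if it avoids option 1.
\end{proof}

\section{Hardness for a fixed number of machines}\label{sec:hard}
We now write a program for \textsc{Subset Sum}. It rearranges only the first five blocks, so we follow only the gaps $w=(w_1,w_2,w_3,w_4)$. The sum of the numbers selected so far is stored as a tiny perturbation of the ratio $w_4/w_3$. To process a number, we copy this information to $w_1$ and $w_2$, shrink these two gaps by a precisely tuned factor, and make a choice. The charge of the choice reads the stored sum, and its effect on the state adds the new number.

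All our moves act linearly on $w$. They keep $w$ nonnegative and do not increase $w_1+\dots+w_4=\omega_5-\omega_1$. So their matrices are nonnegative, with column sums at most one. In this section $\|\cdot\|$ is the $\ell_1$-norm or the associated matrix norm.

Suppose that blocks $i$ and $i+1$ have different widths, where $1\le i\le4$. A \emph{swap at $i$} is the move that exchanges these two widths. It multiplies $w_i$ by $\gamma=d/(d+1)$. The remaining amount $(1-\gamma)w_i$ is added to $w_{i+1}$ if the wide block moves to the right, and to $w_{i-1}$ otherwise; amounts sent to index $0$ or $5$ are dropped. A \emph{double swap at $i$} consists of two swaps at $i$. It restores the layout, multiplies $w_i$ by $q=\gamma^2$, and adds a positive multiple of $w_i$ to both neighbouring gaps. In layout $\pi_1$, the double swaps at 1 and at 2 act on the \emph{inner gaps} $v=(w_1,w_2)$ by the matrices
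\[
X=\begin{pmatrix}q&0\\ \kappa(1-q)&1\end{pmatrix},\qquad
Y=\begin{pmatrix}1&\kappa(1-q)\\ 0&q\end{pmatrix},\qquad\text{where }\kappa=\frac e{e+f}.
\]

In layout $\pi_0$, let $\theta(v)=e(w_1+2w_2)/(2e+f)$. This is the amount by which $\omega_3$ exceeds the average of the state over the first three blocks. We call
\[
z=(w_3+\theta(v),\ w_4)
\]
the \emph{memory}. A sequence of moves from $\pi_0$ to $\pi_0$ that rearranges only the first three blocks does not change it. We use the following subroutines, each of which starts and ends in $\pi_0$.

\begin{description}
\item[Reset.] Swap at 2, repeat the double swaps at 1 and 2 alternately, $\rho$ times each, and swap at 2 again. Each repetition multiplies $w_1+w_2$ by at most $1-(1-q)(1-\kappa)$. So the matrix of a reset is within $O(2^{-\Omega(\rho)})$ of the \emph{exact reset} $w\mapsto(0,0,w_3+\theta(v),w_4)$.
\item[Load.] This is a fixed sequence of swaps that contains double swaps at $1,2,3,2,4,3$, in this order. It exists because both widths occur among the first five blocks, and swaps can put these five widths in any order. Applied to the gaps $(0,0,z)$ it produces inner gaps $Qz$, for a fixed $2\times2$ matrix $Q$.
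\item[Store.] This is the double swap at 3. It raises $\omega_3$ and lowers $\omega_4$ by positive multiples of $w_3$. So it adds $w_3\,r$ to the memory, for a fixed vector $r$ with $r_1<0<r_2$.
\end{description}
Let $F$ be the $2\times2$ matrix such that load, exact reset, store and exact reset, in this order, take $(0,0,z)$ to $(0,0,Fz)$. Let $(0,0,z^0)$ be the gaps obtained from $W^0$ by a move to $\pi_0$, a load and an exact reset.

\begin{lemma}\label{lem:positive}
The matrices $Q$ and $F$ are nonnegative and have positive determinant. Both entries of $z^0$ are positive.
\end{lemma}
\begin{proof}
In the $4\times4$ matrix of a swap, all minors of order one and two are nonnegative, and the principal ones are positive. The same holds for a double swap at $i$. For the latter, a minor is also positive if its row set arises from its column set by replacing $i$ with a neighbour of $i$ outside the set. By the Cauchy--Binet formula, a minor of a product of such matrices is positive if a chain of positive minors of the factors leads from its column set to its row set.

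The last four prescribed double swaps of the load provide the chain
\[
\{3,4\}\to\{2,4\}\to\{1,4\}\to\{1,3\}\to\{1,2\},
\]
so $\det Q>0$. The exact reset also has nonnegative minors of order one and two, and its principal minor on $\{3,4\}$ is $1$. The constant chain $\{3,4\}$ thus shows $\det F>0$. Finally, the first move produces $w=(1/e,0,0,0)$. The chains $1\to2\to3$ and $1\to2\to3\to4$ show that $w_3,w_4>0$ after the load.
\end{proof}

The numbers of the \textsc{Subset Sum} instance enter through one more subroutine, which we call an \emph{attenuator}. Let $S$ and $S'$ be the matrices by which the swap at 2 acts on the inner gaps, going from $\pi_0$ to $\pi_1$ and back. Let $v^*=S'(0,1)^{\mathsf T}$. Its second entry is $\gamma>0$.

\begin{lemma}\label{lem:attenuate}
There is an integer $C\ge1$, depending only on $m$, with the following property. Given a positive rational vector $v\in\mathbb R^2$ and rationals $0<\delta\le\frac12$ and $0<\tau\le\delta^C\|v\|$, one can compute in polynomial time a sequence of swaps at 1 and 2, leading from $\pi_0$ to $\pi_0$, whose matrix $G$ on the inner gaps satisfies $\|Gv-\tau v^*\|\le2\delta\tau$. The matrix $G$ is nonnegative and has positive determinant.
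\end{lemma}
\begin{proof}
The powers $X^j$ and $Y^j$ are within $2q^j$ of their limits $X^\infty$ and $Y^\infty$. We have $X^\infty Sv=(0,x)^{\mathsf T}$ with $x\ge\kappa\gamma\|v\|$. With $c=\kappa^{-2}-1$, we also have
\[
X^\infty Y^j\,(0,1)^{\mathsf T}=\kappa^2(1+cq^j)\,(0,1)^{\mathsf T}\qquad\text{for } j=0,1,\dots,\infty .
\]
We approximate $\tau/x$ greedily by a product of these factors. Write $\tau/x=\kappa^{2H}(1+\xi_0)$ with an integer $H$ and $0\le\xi_0<c$. Then $\kappa^{2H}\le\delta^C/(\kappa\gamma)$, so for large enough $C$ we have $H\ge1$ and $c(1-q)^H\le\delta$.

For $i=1,\dots,H$, put $j_i=\infty$ if $\xi_{i-1}\le\delta$. Otherwise let $j_i$ be the least integer with $cq^{j_i}\le\xi_{i-1}$. Define $\xi_i$ by $1+\xi_i=(1+\xi_{i-1})/(1+cq^{j_i})$. In the second case $1\le j_i=O(\log(1/\delta))$ and $cq^{j_i}>q\xi_{i-1}$, so $0\le\xi_i\le(1-q)\xi_{i-1}$. Therefore $\xi_H\le\delta$, and
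\[
S'\,X^\infty Y^{j_H}\cdots X^\infty Y^{j_1}X^\infty S\,v=\frac\tau{1+\xi_H}\,v^*
\]
is within $\delta\tau$ of $\tau v^*$. Replace every infinite exponent by the least positive integer $j$ with $2(2H+1)q^j\|v\|\le\delta\tau$. All factors have norm at most one, so this changes the result by at most $\delta\tau$. The number $H$ and all exponents are polynomial in the input length. The last claim holds for each swap, and hence for $G$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $m=11$ or $m\ge13$. Minimising total completion time with job splitting and uniform setup times on $m$ identical machines is NP-hard. The decision version is NP-complete.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:spt} a feasible pattern serves as a certificate, so the decision version is in NP. For hardness we start from \textsc{Subset Sum}~\cite{GJ}: given positive integers $a_1,\dots,a_\nu$ and $A\le\Sigma=\sum_ia_i$, decide whether some of the $a_i$ sum to $A$. We construct a program whose charge approximates
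\[
\Bigl(\sum_{i\in I}a_i-A\Bigr)^2-A^2 ,
\]
where $I$ is the set of choices at which option 2 is taken. (This is a half-product in the sense of Badics and Boros~\cite{BB}.)

\medskip\noindent\emph{The program.}
It begins with a move to $\pi_0$, a load and a reset. Then follow $\nu$ stages. Stage $i$ consists of
\[
\text{load,\quad attenuator $G_i$,\quad choice,\quad move to $\pi_0$,\quad store,\quad reset.}
\]
For now we treat all resets as exact. Let $J_o$ be the matrix by which option $o$, followed by the move to $\pi_0$, acts on the inner gaps. Suppose that stage $i$ starts with memory $z$ and uses option $o$. Just before the store, the inner gaps are $J_oG_iQz$, and the memory is the same as after the load. Thus $w_3$ is smaller by $\theta(J_oG_iQz)$ than it would be after an exact reset. The stage therefore ends with memory
\begin{equation}\label{eq:stage}
Fz-\theta(J_oG_iQz)\,r .
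\end{equation}

Put $\theta_o=\theta(J_ov^*)$. Option 0 does not change the state. By \eqref{eq:table}, option 2 followed by the move to $\pi_0$ strictly lowers $\omega_3$ whenever $w_2>0$. Hence $\theta_2<\theta_0$. Define
\[
\beta=\frac{\theta_0}{\theta_0-\theta_2},\qquad\beta_o=\frac{\theta_0-\theta_o}{\theta_0-\theta_2},
\]
so that $\beta_0=0$ and $\beta_2=1$. Let $\phi(y)=\det(z^0,y)$ for $y\in\mathbb R^2$, and let
\[
\phi_i=\phi(F^{-i}r)=\frac{\det(F^iz^0,r)}{(\det F)^i}.
\]
By Lemma~\ref{lem:positive} the vector $F^iz^0$ is positive. As $r_1<0<r_2$, we get $\phi_i>0$. Since $F$ and $Q$ are fixed and invertible, the numbers $\|F^{-i}\|$, $1/\phi_i$ and $1/\|QF^{i-1}z^0\|$ are all at most $2^{O(\nu)}$.

Let $\delta=1/(C_1\Sigma^2)$ and $\epsilon=\delta^C2^{-C_2\nu}/\Sigma^2$, where first $C_1$ and then $C_2$ are sufficiently large integers depending only on $m$. We obtain $G_i$ from Lemma~\ref{lem:attenuate}, applied to $QF^{i-1}z^0$, $\delta$ and
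\[
\tau_i=\frac{\epsilon a_i}{(\theta_0-\theta_2)\,\phi_i}.
\]
The choice of $\epsilon$ guarantees the hypothesis of that lemma. Put $P_i=G_iQF^{i-1}$ and $\bar v^i=P_iz^0$. The matrix $P_i$ is nonnegative with positive determinant, so $\bar v^i$ is positive, and $\|\bar v^i-\tau_iv^*\|\le2\delta\tau_i$. The parameters of the choice in stage $i$ are defined by requiring, for all $v\in\mathbb R^2$,
\begin{equation}\label{eq:charge}
\alpha_1v_1+\alpha_2v_2=\frac{2a_i}\epsilon\,\phi(P_i^{-1}v)+\Bigl(a_i^2-2Aa_i+2\beta a_i\sum_{h<i}a_h\Bigr)\frac{v_1}{\bar v^i_1}.
\end{equation}
All these numbers can be computed in polynomial time.

\medskip\noindent\emph{The memory.}
Consider any run, with options $o_1,\dots,o_\nu$, and write the memory after stage $i$ as $F^iy^i$. Then $y^0=z^0$, and the inner gaps just before the $i$th choice are $v^i=P_iy^{i-1}$. By \eqref{eq:stage},
\[
y^i=y^{i-1}-\theta(J_{o_i}v^i)\,F^{-i}r .
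\]
We claim that $(1-\delta)z^0\le y^i\le(1+\delta)z^0$ componentwise. Suppose that this holds for all indices below $i$. Since $P_i$ is nonnegative,
\begin{equation}\label{eq:close}
(1-\delta)\bar v^i\le v^i\le(1+\delta)\bar v^i .
\end{equation}
Hence $\|v^i-\tau_iv^*\|=O(\delta\tau_i)$, and
\begin{equation}\label{eq:update}
y^i=y^{i-1}-\bigl(\theta_{o_i}+O(\delta)\bigr)\,\tau_iF^{-i}r .
\end{equation}
The same holds in the earlier stages, so $\|y^i-z^0\|\le\epsilon\Sigma\,2^{O(\nu)}$. For large $C_2$ this proves the claim.

Now apply $\phi$ to \eqref{eq:update}, and use $\phi(z^0)=0$ and the definition of $\tau_i$. With $A_i=\sum_{h\le i}\beta_{o_h}a_h$ we obtain
\begin{equation}\label{eq:memory}
\frac{\phi(y^i)}\epsilon=A_i-\beta\sum_{h\le i}a_h+O(\delta\Sigma).
\end{equation}

\medskip\noindent\emph{The charges.}
By \eqref{eq:charge}, \eqref{eq:close} and \eqref{eq:memory}, the charge of option 2 in stage $i$ is
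\[
2a_iA_{i-1}+a_i^2-2Aa_i+O(\delta a_i\Sigma)=(A_{i-1}+a_i-A)^2-(A_{i-1}-A)^2+O(\delta a_i\Sigma).
\]
If the run avoids option 1, these charges telescope to
\begin{equation}\label{eq:total}
\Bigl(\sum_{i:\,o_i=2}a_i-A\Bigr)^2-A^2+O(\delta\Sigma^2).
\end{equation}
We choose $C_1$ so that the error term is at most $1/8$ in absolute value.

Suppose instead that the run uses option 1 in stage $i$. We have $\phi(P_i^{-1}v)=(\bar v^i_1v_2-\bar v^i_2v_1)/\det P_i$, so by \eqref{eq:charge} and \eqref{eq:close} this option is charged
\[
\alpha_2v^i_2=\frac{2a_i\bar v^i_1v^i_2}{\epsilon\det P_i}\ge\frac{\bar v^i_1\bar v^i_2}{\epsilon\det P_i}\ge\frac{z^0_1z^0_2}\epsilon .
\]
The last step uses $\bar v^i_1\bar v^i_2\ge(P_i)_{11}(P_i)_{22}z^0_1z^0_2\ge z^0_1z^0_2\det P_i$. In every run the charges for option 2 add up to $O(\Sigma^2)$ in absolute value. So for large $C_2$, a run that uses option 1 has charge at least $1$.

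\medskip\noindent\emph{Finite resets.}
Keep all $G_i$ and all parameters of the choices, and replace the exact resets by resets with $\rho$ repetitions. All moves have norm at most one, so in every run the gaps change by $O(\nu2^{-\Omega(\rho)})$. The parameters have polynomial encoding length. Hence a polynomially bounded $\rho$ ensures that the charge of every run changes by at most $1/8$. The result is a program of polynomial size.

If the \textsc{Subset Sum} instance has a solution, then by \eqref{eq:total} some run without option 1 has charge at most $-A^2+\frac14$. Otherwise every run has charge at least $-A^2+\frac34$. By Lemma~\ref{lem:compile}, a solution exists if and only if the corresponding instance of \reg\ has optimum at most $K-A^2+\frac12$. Lemma~\ref{lem:reduction} completes the reduction.
\end{proof}

\section{A fully polynomial-time approximation scheme}\label{sec:fptas}
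The reduction distinguishes schedules whose costs differ by a very small relative amount. Unless P${}={}$NP, it cannot be modified to give an inverse polynomial gap, because Lemma~\ref{lem:spt} allows a standard dynamic program over rounded load vectors.

\begin{theorem}\label{thm:fptas}
For every fixed $m$, the problem $Pm\,|\,s,split\,|\sum C_j$ has an FPTAS.
\end{theorem}
\begin{proof}
Let $U=\sum_j(p_j+s)$. Then $\opt\ge U/m$, and all completion times in the schedule of Lemma~\ref{lem:spt} are at most $U$. Given $\epsilon>0$, put $\Delta=\epsilon U/(mn^2)$ and number the jobs in SPT order.

Any sequence of nonempty sets $M_j$ defines a \emph{rounded} schedule. Start with $\tilde L=0$. Let $\tilde C_j$ be the least multiple of $\Delta$ with
\[
\sum_{i\in M_j}\max\{0,\ \tilde C_j-s-\tilde L_i\}\ge p_j ,
\]
and then set $\tilde L_i:=\max\{\tilde L_i,\tilde C_j\}$ for $i\in M_j$. The inequality says that job $j$ can be completed by time $\tilde C_j$, so this gives a feasible schedule. For the sets of an optimal pattern, induction shows that $\tilde C_j\le C_j+j\Delta$, and that $\tilde L_i\le L_i+j\Delta$ after step $j$. Hence some rounded schedule has all loads at most $U+n\Delta$ and satisfies $\sum_j\tilde C_j\le\opt+n^2\Delta\le(1+\epsilon)\opt$.

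The best rounded schedule with such loads is a shortest path in the acyclic graph on the pairs $(j,\tilde L)$. This graph has at most $(n+1)(mn^2/\epsilon+n+1)^m$ nodes, each with fewer than $2^m$ outgoing arcs.
\end{proof}

\section{Epilogue}\label{sec:epilogue}
Table~\ref{tab:overview} places our results next to the earlier ones for a fixed number of machines. For all but finitely many $m$, the problem is NP-hard and has an FPTAS.

\begin{table}[ht]
\caption{Job splitting with uniform setup times on a fixed number of machines}\label{tab:overview}
\begin{center}
\begin{tabular}{llll}
Objective & Machines & Complexity & Algorithm\\ \hline\hline
$\sum C_j$ & $m=2$ & in P \cite{SSSSVZ} & exact, $O(n\log n)$ \cite{SSSSVZ}\\
$\sum C_j$ & $3\le m\le10$ or $m=12$ & not settled here & FPTAS (Theorem~\ref{thm:fptas})\\
$\sum C_j$ & $m=11$ or $m\ge13$ & NP-hard (Theorem~\ref{thm:main}) & FPTAS (Theorem~\ref{thm:fptas})\\ \hline
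$\sum w_jC_j$ & $m=2$ & NP-hard \cite{SSSSVZ} & constant factor \cite{CVV}\\
$C_{\max}$ & $m\ge2$ & NP-hard \cite{CYZ,SSSSVZ} & FPTAS \cite{CYZ}\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

We do not know whether the complexity is monotone in $m$. Our proof needs at least five groups of two different sizes, and it needs the number of groups to be the largest or the smallest possible for these sizes. Twelve machines can be divided into groups of sizes $2,2,2,3,3$, but also into six pairs or four triples, and this is why the case $m=12$ escapes the reduction.

Our processing times are encoded in binary, and it is natural to ask what happens for fixed $m$ when they are small integers. The FPTAS does not directly give a pseudo-polynomial algorithm, because repeated averaging in \eqref{eq:forward} can produce completion times with exponentially large denominators.

\end{document}
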